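\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{disentangling}{Disentangling Step}
\newtheorem*{escaping}{Face-Escaping Step}

\title{Extending Strings to Arrangements of Pseudolines:\\ A Short Proof by Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is {\em pseudolinear} if its edges can be prolonged to an arrangement of pseudolines. Arroyo, Bensmail and Richter characterized these drawings and, more generally, the sets of strings that can be prolonged in this way: every cycle must have three vertices that behave like convex corners. We give a short, self-contained proof of their theorem. The condition on cycles is used just once, to solve a linear system for the angles of the drawing. The angle sum of a polygon then tells us how to extend each string.
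\end{abstract}

\section{Introduction}

A {\em pseudoline} is the image of a straight line under a homeomorphism of the plane. Finitely many pseudolines form an {\em arrangement} if any two have exactly one common point, and cross there. A drawing of a graph is {\em pseudolinear} if its edges lie on distinct members of an arrangement.

This note gives a short proof of the characterization of pseudolinear drawings due to Arroyo, Bensmail and Richter \cite{ABR18,ABR21}. Before their work, a characterization was known for complete graphs (see \cite{AMRS}), and Thomassen \cite{T88} had found the obstructions to straightening a drawing in which each edge is crossed at most once.

The theorem is stated for strings. A {\em string} is the image of a continuous map $f:[0,1]\to\mathbb R^2$ that is injective on $(0,1)$. Its {\em ends} are $f(0)$ and $f(1)$, and it is {\em simple} if $f$ is injective. A finite set $\Sigma$ of strings is in {\em general position} if any two strings have finitely many common points, each being a crossing of the two or an end of one of them. Placing vertices at all ends and crossings gives a plane graph $G(\Sigma)$.

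A vertex $v$ of a cycle $C$ of $G(\Sigma)$ is a {\em rainbow} of $C$ if no string contains two of the edges at $v$ that lie in the closed disk bounded by $C$. A cycle with fewer than three rainbows is an {\em obstruction}.

\begin{theorem}[Arroyo, Bensmail and Richter]\label{main}
Let $\Sigma$ be a set of strings in general position. Then $\Sigma$ extends to an arrangement of pseudolines, one for each string, if and only if $G(\Sigma)$ has no obstruction.
\end{theorem}

The only proof we know of is that of its authors. In \cite{ABR18} they lengthen the strings by three kinds of steps, and show that each can be taken without creating an obstruction. For two of the steps, they suppose that every possible move creates one, and compare the resulting cycles by a case analysis and two technical lemmas on pairs of cycles.

We keep these two steps, and their names, but preserve something else: an assignment of positive values to the angles, with the sums they would have if the strings were straight. Such an assignment exists by a shortest-path argument. Once we have it, the correct move at each step can be read off, and no cycles need to be compared. The third step is replaced by drawing straight rays.

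Several ingredients have a history. Plane graphs with prescribed angles, and the linear conditions on those angles, were studied by Vijayan \cite{V86}. Our linear system is akin to Chan's criterion \cite{C03}, by which $x$-monotone pseudosegments extend to $x$-monotone pseudolines exactly when the comparison of their slopes at crossings is acyclic. Conditions asking for three corners also govern the stretchability of contact systems \cite{FM07,AF17} and of combinatorial pseudo-triangulations \cite{H05}, where there are no crossings. None of these results is used below. We need only the angle sum of a polygon, and the Jordan--Schoenflies Theorem with its standard consequences for plane graphs. One of these is that any finite plane graph can be made polygonal by a homeomorphism of the plane \cite[Chapter 10]{M77}.

Section \ref{sec:main} proves Theorem \ref{main}, apart from the existence of the angle values, which is shown in Section \ref{sec:lemma}. Section \ref{sec:remarks} records a second characterization that comes out of the proof.

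\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Obstructions prevent extension}

As in \cite[Section 2.1]{ABR18}, we cut a cycle along the continuation of one of its edges. Working with whole pseudolines reduces the argument to a count.

\begin{observation}\label{necessary}
If $\Sigma$ extends to an arrangement $\mathcal L$ of pseudolines, then $G(\Sigma)$ has no obstruction.
\end{observation}

\begin{proof}
Regard $\mathcal L$ as a plane graph with some unbounded edges, and define its rainbows using pseudolines in place of strings. Every cycle of $G(\Sigma)$ traces a cycle of $\mathcal L$, and each rainbow of the latter is a rainbow of the former. So it suffices to find three rainbows in each cycle $C$ of $\mathcal L$. We use induction on the number of faces inside $C$.

Since pseudolines are simple and pairwise meet once, $C$ changes pseudoline at three or more vertices. We may assume that one of these, $v$, is not a rainbow. Then some pseudoline $L'$ has both of its edges at $v$ in the closed disk bounded by $C$. Let $e$ be an edge of $C$ at $v$, and let $L$ be the pseudoline containing $e$. As $C$ leaves $L$ at $v$, and $L$ either equals $L'$ or crosses it at $v$, the continuation of $e$ along $L$ enters the interior of $C$. Follow it until it first returns to $C$, at a vertex $u\ne v$.

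This path $P$ cuts the disk in two. By induction, the two bounding cycles have at least six rainbows in total. Interior vertices of $P$ contribute nothing to this total, and $u$ contributes at most two. The vertex $v$ contributes at most one, as it is not a rainbow of the cycle through $e$. What remains is at least three distinct vertices outside $P$, and these are rainbows of $C$.
\end{proof}

\subsection{Assigning values to angles}

Call a finite set of strings {\em polygonal} if its members are simple polygonal arcs, any two having finitely many common points. We view their union as a plane graph $G$ with straight edges, whose vertices include all ends, common points and bends. Thus each string is a path of $G$. Vertices that merely subdivide an edge are never rainbows, so they do not affect obstructions.

An {\em angle} is an ordered pair $(e,f)$ of distinct edges with a common vertex, its {\em apex}. We identify it with the sector swept counterclockwise from $e$ to $f$ near the apex, and write $\angle(e,f)\in(0,2\pi)$ for its size. An angle is {\em flat} if $e$ and $f$ belong to the same string, whatever its size. So a vertex of a cycle is a rainbow exactly when the interior angle there contains no flat angle.

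Let $F$ be a face of a connected subgraph $H$ of $G$, and let $e_1,\dots,e_k$ be the edges of its boundary walk, traversed with $F$ on the right. The {\em corners} of $F$ are the pairs $(e_i,e_{i+1})$, with indices modulo $k$. At a vertex of degree $1$ in $H$, the corner is a full turn $(e,e)$, of size $2\pi$. The angle sum of a simple polygon running in $F$ alongside the walk gives
\begin{equation}\label{sum}
\sum_{i=1}^k\bigl(\pi-\angle(e_i,e_{i+1})\bigr)=
\begin{cases}
2\pi&\text{if $F$ is bounded,}\\
-2\pi&\text{otherwise.}
\end{cases}
\end{equation}

Given a function $x:E(G)\to\mathbb R$, define the {\em value} of $(e,f)$ to be
\[
\alpha(e,f)=\angle(e,f)+x(e)-x(f),
\]
as though each edge $e$ had been turned clockwise through $x(e)$. The terms in $x$ cancel in sums. Hence values add when an edge divides an angle, the total value around a vertex is $2\pi$, and {\em equation \eqref{sum} holds with $\alpha$ in place of $\angle$}.

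We call $x$ a {\em straightening} if every angle has positive value and every flat angle has value $\pi$. By additivity, it is enough to check positivity at the corners of the faces of $G$. The following lemma is proved in Section \ref{sec:lemma}.

\begin{lemma}\label{exists}
Every polygonal set of strings in general position with no obstruction has a straightening.
\end{lemma}

\begin{observation}\label{three}
If all angles have positive value, then every cycle has at least three interior angles of value less than $\pi$. If $x$ is a straightening, then two strings have at most one common point, and they cross there unless one of them ends there.
\end{observation}

\begin{proof}
For the interior of a cycle, \eqref{sum} expresses $2\pi$ as a sum of terms $\pi-\alpha<\pi$, so at least three terms are positive. Two strings with two common points would contain a cycle with only two interior angles that are not flat. If two strings passed through a vertex without crossing, then one flat angle would lie strictly inside another, and they could not both have value $\pi$.
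\end{proof}

\subsection{Extending the strings}

In both steps below, we are given a polygonal set of strings with a straightening $x$, and an end $a$ of one of its strings $\sigma$.

\begin{disentangling}
We can extend $\sigma$ from $a$ by a short segment, ending at a vertex of degree $1$, so that the new set has a straightening.
\end{disentangling}

\begin{proof}
Let $e$ be the edge of $\sigma$ at $a$. As $f$ runs counterclockwise from $e$ through the other edges at $a$, the value $\alpha(e,f)$ increases within $(0,2\pi)$. Adding a small constant to $x$ on all edges of $\sigma$ gives another straightening, so we may assume that none of these values is $\pi$. Draw the new segment $e'$ after the edges with $\alpha(e,f)<\pi$ and before the others, and choose $x(e')$ so that $\alpha(e,e')=\pi$. Both new corners at $a$ then have positive value.
\end{proof}

\begin{escaping}
Suppose that $G$ is connected, and that $a$ has degree $1$ and is incident with a bounded face $F$. Then we can extend $\sigma$ from $a$, through $F$, to an interior point of an edge of a string previously disjoint from $\sigma$, so that the new set has a straightening.
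\end{escaping}

\begin{proof}
Let $e_1,\dots,e_k$ be the boundary walk of $F$, starting and finishing at $a$, and put
\[
s_j=\sum_{i=1}^{j-1}\bigl(\pi-\alpha(e_i,e_{i+1})\bigr).
\]
Then $s_1=0$. The corner at $a$ has value $2\pi$, so \eqref{sum} gives $s_k=3\pi$. Each summand is less than $\pi$, so the first $j$ with $s_j>\pi$ satisfies
\[
\pi<s_j<2\pi.
\]
Extend $\sigma$ by a polygonal arc $\gamma$ in $F$ from $a$ to an interior point $p$ of $e_j$, arriving on the side of $e_j$ that the walk passes in its $j$th step. Give both parts of $e_j$ the number $x(e_j)$. Define $x$ along $\gamma$, one edge after another, so that the flat angles at $a$ and at the bends of $\gamma$ have value $\pi$.

The two corners beside $\gamma$ at $p$ remain to be checked. Their values add up to $\pi$. The arc $\gamma$ cuts $F$ into two faces. The corners of one of these are the first $j-1$ corners of $F$, some flat angles, and one of the two corners in question. By \eqref{sum}, this last corner has value $s_j-\pi\in(0,\pi)$. Thus both values are positive.

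Finally, let $\tau$ be the string containing $e_j$. If $\tau$ were equal to $\sigma$, or met $\sigma$ before the extension, then $\sigma\cup\gamma\cup\tau$ would contain a cycle with at most two interior angles of value other than $\pi$. This contradicts the first part of Observation \ref{three}. In particular, the extended string is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One direction is Observation \ref{necessary}. For the other, suppose that $G(\Sigma)$ has no obstruction. A cycle contained in one string is an obstruction, so all strings are simple. After a homeomorphism of the plane, $\Sigma$ is polygonal.

Take a triangle $T$ with all strings in its interior, and add its three sides as auxiliary strings. While the graph is disconnected, add another auxiliary string: a polygonal arc through a face, joining vertices of different components. The only new cycle is $T$, which has three rainbows. No rainbow is lost, since a joining string has at most one edge at each existing vertex. By Lemma \ref{exists}, the enlarged set has a straightening.

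While some string of $\Sigma$ has an end that is not on $T$, apply the Disentangling Step and then the Face-Escaping Step to that end. Each round increases the number of intersecting pairs in the enlarged set, so the process stops. Now discard the auxiliary strings. Every remaining string runs inside $T$ between two points of $T$. These ends are all distinct, because each was chosen in the interior of an edge. By Observation \ref{three}, two strings are either disjoint or have one common point, a crossing. Hence they cross exactly when their ends alternate on $T$.

Apply a homeomorphism of the plane taking $T$ to a circle, with the ends so placed that no two of the chords joining the ends of a string are parallel. Extend each string by the two rays that continue its chord outside the circle. (Comparing curves with chords is a familiar device; see, for instance, \cite{E04}.) If the ends of two strings alternate, then the strings cross once and their rays are disjoint. If not, then the strings are disjoint, and the lines of their chords cross once, outside the circle. We have obtained an arrangement of pseudolines, and undoing the homeomorphisms gives one that extends $\Sigma$.
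\end{proof}

\section{Proof of Lemma \ref{exists}}\label{sec:lemma}

Fix a polygonal set of strings in general position with no obstruction. The conditions on a straightening are bounds on the differences $x(e)-x(f)$, so we must check that they are consistent around closed sequences of angles.

A {\em chain} is a cyclic sequence $Z=(e_1,\dots,e_k)$ of edges, possibly with repetitions, in which every $(e_i,e_{i+1})$ is an angle. These are the {\em angles of $Z$}; consecutive ones may have the same apex. If $t$ of them are flat, then the {\em surplus} of $Z$ is
\[
S(Z)=\sum_{i=1}^k\angle(e_i,e_{i+1})-t\pi.
\]
A chain is {\em mixed} if its edges do not all belong to one string. A chain that is not mixed moves back and forth along a path, and uses each flat angle $(e,f)$ as often as $(f,e)$. These two sizes add up to $2\pi$, so its surplus is $0$.

\begin{lemma}\label{surplus}
Every mixed chain $Z$ has $S(Z)\ge\pi$.
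\end{lemma}

\begin{proof}
We use induction on the length $k$ of $Z$.

\medskip\noindent{\bf Case 1.} {\em Some edge occurs twice in $Z$.}

Cut $Z$ at the two occurrences into shorter chains $Z_1$ and $Z_2$. They share an edge, so at least one is mixed, and $S(Z)=S(Z_1)+S(Z_2)\ge\pi$.

\medskip\noindent{\bf Case 2.} {\em Some angle $(e,f)$ of $Z$ is divided by an edge $g$ of $Z$ into angles $(e,g)$ and $(g,f)$.}

Insert $g$ between $e$ and $f$, and cut at the new occurrence of $g$ and an old one. The resulting chains $Z_1$ and $Z_2$ have total length $k+1$, and each has length at least $2$, so both are shorter than $Z$. At least one is mixed. If $(e,f)$ is not flat, then $S(Z)\ge S(Z_1)+S(Z_2)\ge\pi$. If $(e,f)$ is flat, then $g$ is not in the string of $e$ and $f$. So both chains are mixed, and $S(Z)=S(Z_1)+S(Z_2)-\pi\ge\pi$.

\medskip\noindent{\bf Case 3.} {\em Neither of the above holds.}

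Each angle of $Z$ now leads from an edge of $Z$ to the next edge of $Z$ counterclockwise around its apex, and no two start at the same edge. So the angles of $Z$ do not overlap. It follows that each vertex is the apex of at most one flat angle of $Z$. Indeed, flat angles of different strings at a vertex overlap, because the strings cross. And if both flat angles $(e,f)$ and $(f,e)$ of one string occurred, then $Z$ would consist of $e$ and $f$ alone and would not be mixed.

If all angles of $Z$ have the same apex, then they make up a full turn, and $S(Z)\ge 2\pi-\pi$. Otherwise, merge each maximal run of consecutive angles with the same apex into one angle, dropping the edges inside the run. Each remaining edge joins the apexes of two successive runs, so the remaining edges form a closed walk. Let $H$ be the connected subgraph it traces. No edge of $H$ divides a merged angle. Therefore the walk is the boundary walk of a face $F$ of $H$, and the merged angles are the corners of $F$.

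Let $r$ be the number of these corners that contain no flat angle of $Z$. Each of the others contains exactly one, so \eqref{sum} gives
\[
S(Z)=\begin{cases}
(r-2)\pi&\text{if $F$ is bounded,}\\
(r+2)\pi&\text{otherwise.}
\end{cases}
\]
We may thus assume that $F$ is bounded, so that it lies inside a cycle $C$ of $H$. Every vertex of $C$ is on the walk, so it is the apex of a corner of $F$, and this corner lies within the interior angle of $C$. At a rainbow of $C$, such a corner contains no flat angle. Since $C$ is not an obstruction, $r\ge3$, as required.
\end{proof}

The rest is the standard construction of a potential from shortest paths; see \cite[Chapter 8]{S03}.

\begin{proof}[Proof of Lemma \ref{exists}]
Let $m=|E(G)|$. Form a digraph $D$ on the node set $E(G)$, with an arc from $e$ to $f$ for every angle $(e,f)$, of length
\[
\ell(e,f)=\begin{cases}
\angle(e,f)-\pi&\text{if $(e,f)$ is flat,}\\
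\angle(e,f)-\pi/m&\text{otherwise.}
\end{cases}
\]
A directed cycle of $D$ is a chain $Z$ with at most $m$ angles. The sum of $\ell$ along it is $0$ if $Z$ is not mixed, and is at least $S(Z)-\pi\ge0$ if $Z$ is mixed, by Lemma \ref{surplus}. So we may define $x(f)$ as the least length of a directed walk in $D$ ending at $f$, the trivial walk included.

For every angle we have $x(f)\le x(e)+\ell(e,f)$. This says that $\alpha(e,f)\ge\pi$ if $(e,f)$ is flat, and $\alpha(e,f)\ge\pi/m$ otherwise. If $(e,f)$ is flat, then so is $(f,e)$, and their values add up to $2\pi$. Both therefore equal $\pi$, and $x$ is a straightening.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof also shows that extendibility is a linear condition.

\begin{corollary}\label{linear}
For a polygonal set $\Sigma$ of strings in general position, the following are equivalent:
\begin{itemize}
\item[(a)] $\Sigma$ extends to an arrangement of pseudolines;
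\item[(b)] the digraph $D$ of Section \ref{sec:lemma} has no directed cycle of negative length;
\item[(c)] $\Sigma$ has a straightening.
\end{itemize}
\end{corollary}

\begin{proof}
Observation \ref{necessary} and the proof of Lemma \ref{exists} show that (a) implies (b) and that (b) implies (c). In a straightening, an angle of value less than $\pi$ contains no flat angle. So if (c) holds, then every cycle has three rainbows by Observation \ref{three}, and Theorem \ref{main} gives (a).
\end{proof}

Thus one test for a negative cycle decides whether a polygonal drawing is pseudolinear. This is an alternative to the polynomial-time algorithm of \cite[Section 4]{ABR18}.

A straightening prescribes the angles of a drawing, but there need not be edge lengths that realize them. By Corollary \ref{linear}, even a polygonal drawing of the non-Pappus arrangement, with its unbounded ends cut off, has a straightening.

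\begin{thebibliography}{99}

\bibitem{AF17} N.~Aerts and S.~Felsner. Straight line triangle representations. {\em Discrete Comput. Geom.}, 57:257--280, 2017. arXiv:1503.06970.

\bibitem{ABR18} A.~Arroyo, J.~Bensmail, and R.~B. Richter. Extending drawings of graphs to arrangements of pseudolines. arXiv:1804.09317, April 2018.

\bibitem{ABR21} A.~Arroyo, J.~Bensmail, and R.~B. Richter. Extending drawings of graphs to arrangements of pseudolines. {\em J. Comput. Geom.}, 12(2), 2021. Conference version in {\em Proc. SoCG 2020}, LIPIcs 164, 9:1--9:14.

\bibitem{AMRS} A.~Arroyo, D.~McQuillan, R.~B. Richter, and G.~Salazar. Levi's Lemma, pseudolinear drawings of $K_n$, and empty triangles. {\em J. Graph Theory}, 87(4):443--459, 2018.

\bibitem{C03} T.~M. Chan. On levels in arrangements of curves. {\em Discrete Comput. Geom.}, 29:375--393, 2003.

\bibitem{E04} D.~Eppstein. Algorithms for drawing media. arXiv:cs/0406020, 2004.

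\bibitem{FM07} H.~de~Fraysseix and P.~Ossona de Mendez. Barycentric systems and stretchability. {\em Discrete Appl. Math.}, 155:1079--1095, 2007.

\bibitem{H05} R.~Haas, D.~Orden, G.~Rote, F.~Santos, B.~Servatius, H.~Servatius, D.~Souvaine, I.~Streinu, and W.~Whiteley. Planar minimally rigid graphs and pseudo-triangulations. {\em Comput. Geom.}, 31:31--61, 2005.

\bibitem{M77} E.~E. Moise. {\em Geometric Topology in Dimensions 2 and 3}. Springer, 1977.

\bibitem{S03} A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{T88} C.~Thomassen. Rectilinear drawings of graphs. {\em J. Graph Theory}, 12(3):335--341, 1988.

\bibitem{V86} G.~Vijayan. Geometry of planar graphs with angles. In {\em Proc. 2nd ACM Symposium on Computational Geometry}, 116--124, 1986.

\end{thebibliography}

\end{document}
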